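# Sorting under partial information with one sorted list

Claude

*Autonomous unpublished manuscript*

## Abstract

Haeupler, Hladík, Iacono, Rozhoň, Tarjan and Tětek proved that, given the outcomes of $m$ comparisons, one can finish sorting in $O(m+\log T)$ time with $O(\log T)$ further comparisons, where $T$ is the number of total orders consistent with those outcomes. We give a simpler, self-contained proof. The algorithm is topological sort with one sorted list, preloaded with a longest path. The analysis counts topological orders by holding every second item fixed and moving the others. It needs no working-set heap, order-maintenance structure, or entropy or volume estimate. A variant of the algorithm proves their top-$k$ theorem as well.

## 1. Introduction

The input is a directed acyclic graph $G$ with $n$ vertices and $m$ arcs. The vertices have a hidden total order, and each arc $u\to v$ records that $u<v$. A *comparison* queries the hidden order on two vertices and takes unit time.

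Let $T$ be the number of topological orders of $G$. Every algorithm needs at least $\log T$ comparisons to sort $G$ in the worst case. (Logarithms are base 2.) Let $\mathrm{OPT}(k)$ be the least worst-case number of comparisons with which an algorithm that knows $G$ can output the $k$ smallest vertices in order.

We reprove the main theorem of Haeupler et al. [HHI+25] and its top-$k$ extension, which are their Theorems 1.1 and 1.2.

**Theorem 1.** *A deterministic algorithm sorts the vertices in $O(m+\log T)$ time with $O(\log T)$ comparisons.*

**Theorem 2.** *A deterministic algorithm, given $1\le k\le n$, outputs the $k$ smallest vertices in order in $O(m+\mathrm{OPT}(k))$ time with $O(\mathrm{OPT}(k))$ comparisons.*

### Previous work

Fredman [Fre76] showed that $\log T+2n$ comparisons suffice, and Kahn and Saks [KS84] showed that $O(\log T)$ do. Kahn and Kim [KK95] achieved $O(\log T)$ comparisons in polynomial time, and Cardinal et al. [CFJ+13] did so in $O(n^{2.5})$ time.

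I know of three proofs of Theorem 1. All use a form of the *interval lemma* from [CFJ+13], a lower bound on the number of linear extensions of an interval order.

* **Haeupler et al. [HHI+25]** run topological sort with the sources in a heap that has the working-set bound. They use Iacono's analysis of pairing heaps [Iac00]; a simpler such heap appears in [HRR25b]. Their short probabilistic proof of the interval lemma loses an additive $O(n)$. To remove the $O(n)$ extra comparisons, they add a lookahead mechanism with its own counting argument. For Theorem 2 they design and analyze a new heap. Any working-set heap was later shown to suffice there [HHRT26].

* **Van der Hoog, Rotenberg and Rutschmann [HRR25a]** give the simplest previous proof. They start from a longest path and insert each other vertex by a finger search from its largest in-neighbor. Finding that neighbor without comparisons takes a second data structure, for constant-time order maintenance. Their analysis embeds the run in an interval order. It needs the interval lemma without the additive term, which they prove by estimating volumes of polytopes. They do not obtain Theorem 2.

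* **Rutschmann [Rut26]** proves more: after $O(m)$ preprocessing time, sorting takes $O(\log T)$ time. This uses a more involved heap, and I do not reprove that strengthening.

### What is new

1. **The finger comes for free.** We output the sorted list while building it, and insert each vertex at the moment it becomes a source. The vertex just output is then its largest in-neighbor. This combines the schedule of [HHI+25] with the list of [HRR25a]. It removes the heap and lookahead of the former and the order maintenance of the latter.

2. **A parity argument replaces the interval lemma.** Up to its constant, Lemma 3 below follows from the known interval lemma. Its proof, a one-paragraph injection with no additive loss, is new to my knowledge.

3. **Top-$k$ sorting needs no adaptive heap.** The same list, together with static heap-ordered trees, suffices.

The other two ingredients, the longest-path bound and finger search, are known and are also used in [HRR25a]. Both are proved here. Sections 2 and 3 are the entire proof of Theorem 1, and Section 4 proves Theorem 2.

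## 2. Proof of Theorem 1

For the analysis only, name the vertices $1,\dots,n$ according to the hidden order. Let $p(v)$ be the largest in-neighbor of $v$ in the input graph, or $0$ if there is none. Define the *gap* of $v$ as
$$d(v)=v-p(v)\ge 1 .$$

### Two counting lemmas

**Lemma 3.** $\sum_{v}\log d(v)\le 4\log T$.

*Proof.* Call the vertices of one parity *fixed* and the others *mobile*. Put $f(v)=v$ for fixed $v$. For each mobile $v$, choose any
$$f(v)\in\{v,\,v-2,\,v-4,\dots\}\quad\text{with}\quad f(v)\ge p(v).$$
There are $\lfloor d(v)/2\rfloor+1\ge (d(v)+1)/2\ge\sqrt{d(v)}$ choices for $v$. List the vertices by increasing $f$, breaking ties by increasing name.

This list is a topological order, because every arc $u\to v$ has $f(u)\le u\le p(v)\le f(v)$ and $u<v$. Different choices give different lists: if $f(v)<f'(v)$, then the fixed vertex $f(v)+1$ comes after $v$ under $f$ and before $v$ under $f'$. Hence $T\ge\prod_{v\text{ mobile}}\sqrt{d(v)}$. Multiplying the inequalities for the two parities gives $T^2\ge\prod_v\sqrt{d(v)}$. ∎

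Fix a longest directed path $P$ in $G$, and let $h$ be its number of vertices.

**Lemma 4** (as in [HRR25a, HHI+25]). $n-h\le\log T$.

*Proof.* The *level* of $v$ is the number of vertices on a longest path ending at $v$. For $1\le i\le h$, let $n_i\ge1$ be the number of vertices of level $i$. Every arc goes to a higher level. So listing the levels in increasing order, each in any internal order, gives a topological order. Thus $T\ge\prod_i n_i!\ge\prod_i 2^{n_i-1}=2^{n-h}$. ∎

### The algorithm

We keep a sorted linked list $L$ between two sentinels, $0$ and $\infty$. The following classical fact [BT80] is proved in Section 3.

**Lemma 5 (finger search).** *The list $L$ can be maintained under these operations.*

* *Insert an item at its correct, given position. This uses no comparisons, and the first $N$ insertions take $O(N)$ total time.*
* *Given $c\in L$ and $x\notin L$ with $c<x$, find the position of $x$. This takes $O(1+\log r)$ time and comparisons, where $r$ is the number of items $y\in L$ with $c\le y<x$.*

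> **Sort.** Compute $P$ and insert its vertices into $L$ in path order. Let $c$ be the sentinel $0$. For rounds $t=0,1,\dots,n-1$:
>
> 1. For each new source $v$ of $G$ that is not on $P$, search from $c$ and insert $v$ into $L$.
> 2. Advance $c$ to the next item of $L$. Output $c$ and delete it from $G$ (but not from $L$).

A *source* is a vertex with no remaining in-neighbor. In round $0$ all sources are new. In later rounds the new sources are those created by the last deletion. We detect them with in-degree counters, as in ordinary topological sort [Kah62].

**Correctness.** We show by induction that round $t$ starts with $c=t$ and with $1,\dots,t$ output and deleted. This holds for $t=0$. If it holds for $t$, the new sources are exactly the vertices with $p(v)=t$. They exceed $c$, so the searches are legal. After step 1, the vertex $t+1$ is in $L$: either it is on $P$, or it was inserted in round $p(t+1)\le t$. Since $L$ is sorted, step 2 advances $c$ to $t+1$.

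**Comparisons.** Only the searches make comparisons. The search for $v$ starts at $c=p(v)$, so it has $r\le d(v)$. The total cost of the searches is therefore at most a constant times
$$\sum_{v\notin P}\bigl(1+\log d(v)\bigr)\;\le\;(n-h)+4\log T\;\le\;5\log T,$$
by Lemmas 3 and 4.

**Time.** One pass in any topological order computes the levels, and tracing back from a vertex of level $h$ gives $P$. So everything except the searches takes $O(n+m)$ time. Finally, $n\le h+\log T\le m+1+\log T$. This proves Theorem 1. ∎

## 3. Finger search

Since nothing is ever removed from $L$, an insertion-only deterministic skip list [MPS92] suffices.

*Proof of Lemma 5.* Keep sorted doubly linked lists $L=L_0\supseteq L_1\supseteq\cdots$. Each contains both sentinels, and the last contains nothing else. Copies of an item in adjacent lists point to each other. An item of $L_j$ is *tall* in $L_j$ if it is also in $L_{j+1}$, and *short* otherwise. We maintain this invariant:

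> In every list but the last, consecutive tall items are separated by one or two short items.

By induction on $j$, consecutive items of $L_j$ are at least $2^j$ positions apart in $L$.

*Insertion.* Splice the item into $L_0$. Whenever a splice creates three consecutive short items in $L_j$, splice the middle one into $L_{j+1}$, between the two tall items that enclose the three. After a splice into the last list, add a new last list. This restores the invariant in $O(1)$ time per splice, with no comparisons. After $N$ insertions, $L_j$ has at most $N/2^j$ non-sentinel items, so there have been at most $2N$ splices.

*Search.* Write $\mathrm{next}_j(z)$ for the successor of $z$ in $L_j$. Start with $z=c$ and $j=0$.

* **Climb.** While $\mathrm{next}_j(z)<x$: if $z$ is tall in $L_j$, increase $j$ by one; otherwise set $z\gets\mathrm{next}_j(z)$.
* **Descend.** While $j>0$: decrease $j$ by one, then repeat $z\gets\mathrm{next}_j(z)$ as long as $\mathrm{next}_j(z)<x$.

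After the climb, and after each pass of the descent, we have $z<x<\mathrm{next}_j(z)$. So at the end $x$ belongs right after $z$. By the invariant, each phase takes at most two steps within each list. If the climb passes from $L_j$ to $L_{j+1}$, then $c\le z<\mathrm{next}_j(z)<x$, and so $2^j<r$. Hence the search visits $O(1+\log r)$ lists, at constant cost each. ∎

## 4. Proof of Theorem 2

Run only rounds $0,\dots,k-1$ of **Sort**. Two changes limit the work spent on vertices that are never output.

**At most three searches per round.** Call the new sources outside $P$ in a round its *batch*. Arrange the batch in a binary tree in which every parent is smaller than its children. Standard heap construction [Flo64] does this in time and comparisons linear in the batch size. The tree is never modified.

Step 1 now *offers* to $L$ only the root of the new batch, if any, and the tree children of $c$, if any. To offer a vertex is to search for it from $c$ and insert it. (Releasing children only after their parent is a standard device; see [LP93].)

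**Truncated searches.** In round $t$, if a climb is about to pass from $L_j$ to $L_{j+1}$ with $2^j\ge k-t$, abandon the search and discard the offered vertex $x$. In that case $x>\mathrm{next}_j(z)\ge t+2^j\ge k$, so $x$ is not needed. Every search in round $t$ now costs $O(1+\log(k-t))$, and the bound of Lemma 5 still holds.

### Correctness

We use the same induction. An offered vertex has not been in $L$, so it has not been output and it exceeds $c$. Suppose $t+1\le k$ is not on $P$. It joined a batch in round $p(t+1)\le t$. Its tree parent, if any, is smaller and has already been output. So $t+1$ has been offered by round $t$, and it was not discarded. Thus step 2 of round $t$ outputs it.

### Cost

Let
$$A=\{1,\dots,k\}\setminus P,\qquad X=\{v>k : p(v)<k\}.$$
Every batch lies in $A\cup X$. Each vertex $v$ is offered at most once, and never before round $p(v)$. Let $e_1,\dots,e_s$ be the offered vertices of $X$, in the order offered. Say $e_i$ is offered in round $t_i$, and put $g_i=k-t_i$. The trees and searches together cost
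$$O\Bigl(\sum_{v\le k}\log d(v)+|X|+|A|+\sum_{i=1}^s\log g_i\Bigr) \tag{1}$$
time and comparisons.

Call a sequence of $k$ distinct vertices a *prefix* if each of them is preceded by all its in-neighbors. Let $T_k$ be the number of prefixes. Every prefix extends to a topological order and is thus a possible answer, so $\log T_k\le\mathrm{OPT}(k)$. We bound the four terms of (1) in turn. The ideas in (b) and (c) are from [HHI+25].

**(a) $\sum_{v\le k}\log d(v)\le4\log T_k$.** Apply Lemma 3 to the subgraph induced by $\{1,\dots,k\}$. Its vertices have the same gaps as in $G$, and each of its topological orders is a prefix.

**(b) $|X|\le\mathrm{OPT}(k)$.** Run an optimal algorithm on the hidden order. Each $x\in X$ must be compared with some $y$ such that $k\le y<x$. Otherwise, moving $x$ to just before $k$ would respect all arcs and all comparison outcomes, yet change the answer. So each $x\in X$ is the larger item of some comparison.

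**(c) $|A|\le2\log T_k$.** List the vertices by increasing level and consider the first $k$. Suppose $b$ of these are alone on their level in $G$. Such a vertex lies on $P$, because $P$ meets every level. For the same reason it lies on a longest path to each vertex of higher level. So only vertices of lower level can be smaller, and it is among the $k$ smallest. Hence $|A|\le k-b$.

Now take a level with at least two vertices that supplies $q\ge1$ of the first $k$. These $q$ vertices can be chosen and ordered in at least $\max(2,q!)\ge2^{q/2}$ ways. All combinations of such choices give distinct prefixes, so $T_k\ge2^{(k-b)/2}$.

**(d) $\sum_{i}\log g_i\le14\log T_k$.** Assume $s\ge1$ and let $a=\lceil s/7\rceil$. The vertices $e_a,\dots,e_s$ are offered in the last $g_a$ rounds, so $3g_a\ge s-a+1\ge6a-5$. The $g_i$ are nonincreasing integers, so $g_i\ge2a-1$ for all $i\le a$.

Write down $1,\dots,k-a$. For each $i\le a$, place $e_i$ in the slot following any one of $t_i,\dots,k-a$, where the slot following $0$ is the front. Within a slot, order the $e_i$ by index. Since $p(e_i)\le t_i$, the result is a prefix, and different choices give different prefixes. The number of choices for $e_i$ is
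$$g_i-a+1\ge (g_i+1)/2\ge\sqrt{g_i}.$$
Thus $\sum_{i\le a}\log g_i\le2\log T_k$. These are the $a$ largest of at most $7a$ terms, which proves (d).

So (1) is $O(\mathrm{OPT}(k))$. All other work takes $O(n+m)$ time and no comparisons. The input graph has at most $m$ non-sources. At most one of its sources is on $P$, and the rest lie in $A\cup X$. Hence $n\le m+1+|A|+|X|$, and the total time is $O(m+\mathrm{OPT}(k))$. This proves Theorem 2. ∎
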